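# Global uniform regularity for the 3D non-resistive MHD equations with horizontal viscosity near a transversal magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a uniform magnetic field is globally stable for the three-dimensional incompressible MHD equations with no magnetic diffusion and only horizontal viscosity, provided the field is not horizontal. The perturbation is small, smooth and localized, and no admissibility or symmetry condition is imposed. The bounds are uniform in an additional vertical viscosity $\kappa\in[0,1]$, and the solutions converge uniformly in time as $\kappa\to0$. The perturbation decays like $t^{-1/4}$ in $L^2$, and this rate is attained whenever the initial field is not admissible. The proof is Eulerian and rests on a growing energy bound for the displacement of the field lines.

## 1 Introduction

The magnetohydrodynamic (MHD) equations couple the motion of a conducting fluid to the magnetic field that it carries. In hot plasmas the resistivity is so small that the field lines are frozen into the fluid. In strongly layered flows the effective viscosity across the layers is much weaker than along them. We study the system that combines these two features,

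$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\Delta_hu+\kappa\partial_3^2u+B\cdot\nabla B,\\
\partial_tB+u\cdot\nabla B=B\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot B=0,
\end{cases}\qquad x\in\mathbb R^3. \tag{1.1}
$$

Here $u$ is the velocity, $B$ the magnetic field and $p$ the total pressure. We write $\nabla_h=(\partial_1,\partial_2)$ and $\Delta_h=\partial_1^2+\partial_2^2$, and $0\le\kappa\le1$. The case of main interest is $\kappa=0$, where $\Delta_hu$ is the only dissipation. We ask whether the equilibrium $(u,B)=(0,\bar B)$, with $\bar B$ a constant vector, is stable.

For ideal MHD, stability under localized perturbations goes back to Bardos, Sulem and Sulem [3]. It was extended to equal or nearly equal viscosity and resistivity in [5, 10, 18]. These works use the separation of counter-propagating Alfvén waves. With viscosity but no resistivity, part of the perturbation does not travel, and other methods are needed.

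For full viscosity, $\kappa=1$, global solutions were constructed by Lin, Xu and Zhang [12] in two dimensions and by Xu and Zhang [20] in three. They assumed that the initial field $B_0$ is *admissible*, in the sense that

$$
\int_{\mathbb R}(B_0-\bar B)(\gamma(s))\,ds=0\quad\text{whenever }\gamma'=B_0(\gamma). \tag{1.2}
$$

Abidi and Zhang [1] removed this condition in three dimensions, and Deng and Zhang [7] obtained decay rates. An energy proof for admissible data is given in [4]. These proofs work in Lagrangian coordinates and use the full Laplacian.

A second line of work weakens the viscosity. Wu and Zhu [19] proved stability with horizontal viscosity and vertical magnetic diffusion. Gao, Wu, Yao and Yin [8] treated that system in a half space, uniformly in the remaining dissipation coefficients. Lin, Wu and Zhu [13, 14] allowed viscosity in one direction together with magnetic diffusion in two. Each of these results keeps magnetic diffusion in at least one direction. To our knowledge, the problem for (1.1) with $\kappa=0$ has remained open. We solve it for every field that is transversal to the horizontal planes.

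The perturbation $(u,b)$, with $b=B-\bar B$, satisfies

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\Delta_hu+\kappa\partial_3^2u+\bar B\cdot\nabla b+b\cdot\nabla b,\\
\partial_tb+u\cdot\nabla b=\bar B\cdot\nabla u+b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases} \tag{1.3}
$$

**Theorem 1.1.** *Let $\bar B_3\ne0$ and let $M\ge24$ be an integer. There are constants $\varepsilon_*,C>0$, depending only on $\bar B$ and $M$, with the following property. Let $\kappa\in[0,1]$, and let $u_0,b_0$ be divergence-free Schwartz vector fields with*

$$
\varepsilon_0:=\|(1+|x|^2)(u_0,b_0)\|_{H^{M+3}}\le\varepsilon_* .
$$

*Then (1.3) has a unique solution $(u,b)\in\bigcap_jC([0,\infty);H^j)$. For all $t\ge0$,*

$$
\|(u,b)(t)\|_{H^M}^2+\int_0^t\big(\|\nabla_hu\|_{H^M}^2+\kappa\|\partial_3u\|_{H^M}^2\big)\,ds\le C\varepsilon_0^2, \tag{1.4}
$$

$$
(1+t)^{1/4}\|(u,b)(t)\|_{L^2}+(1+t)^{1/2}\|(u,b)(t)\|_{W^{1,\infty}}\le C\varepsilon_0 . \tag{1.5}
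$$

**Remark 1.2.** For $\kappa=1$ we recover global existence without (1.2), as in [1, 7], for our class of data. The new points are the endpoint $\kappa=0$ and the uniformity in $\kappa$. We have not optimized the number of derivatives.

**Remark 1.3.** The condition $\bar B_3\ne0$ lets us take the direction of the field as the direction in which viscosity is missing. The case $\bar B_3=0$, $\kappa=0$ is not covered.

The second result shows that the $L^2$ rate is optimal and justifies the limit of vanishing vertical viscosity.

**Theorem 1.4.** *Let $(u^\kappa,b^\kappa)$ be the solutions of Theorem 1.1 with fixed initial data.*

*(i) If (1.2) fails, then $\liminf_{t\to\infty}t^{1/4}\|b^\kappa(t)\|_{L^2}>0$ for each $\kappa\in[0,1]$.*

*(ii) As $\kappa\to0$, $(u^\kappa,b^\kappa)\to(u^0,b^0)$ in $L^\infty(0,\infty;H^{M-1})$.*

We write $f\lesssim g$ for $f\le Cg$ with $C$ independent of $\kappa$, of time and of the data. Section 2 describes the difficulties. Sections 3 and 4 prove Theorems 1.1 and 1.4. Appendix A lists the inequalities that we use, and Appendix B proves two lemmas stated in Section 3.

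## 2 Main difficulties and plan of the proof

In this section $\bar B=e_3$ and $\kappa=0$. The discussion is only a guide to the proofs.

**Step 1: The problem is critical.** Consider a Fourier mode with horizontal frequency of length $k$ and vertical frequency $m$. Its linear growth rates solve $\lambda^2+k^2\lambda+m^2=0$. For $|m|\gg k^2$ these are Alfvén waves, damped at the rate $k^2/2$. For $|m|\ll k^2$ there is a slow root $\lambda\approx-m^2/k^2$, so $b$ diffuses along the field like a solution of a one-dimensional heat equation.

Consequently $\|\nabla u\|_{L^\infty}$ is of order $t^{-1}$, which is not integrable. Gronwall's inequality then loses a power of $t$. This loss cannot be afforded, because the nonlinear terms decay no faster than the linear ones. Lagrangian coordinates remove the transport terms, but they permanently tilt the planes in which the viscosity acts, and the resulting errors contain $\partial_3^2u$. We therefore stay in Eulerian coordinates.

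**Step 2: A growing bound for the displacement.** Since the field is frozen in, there is a vector field $\varphi$ with $(\partial_t+u\cdot\nabla)\varphi=u$ and $B\cdot\nabla\varphi=b$. If (1.2) fails, $\varphi$ has different limits as $x_3\to\pm\infty$ and is not in $L^2$. On $[0,T]$ we subtract from $\varphi$ its initial value smoothed on the vertical scale $T^{1/2}$, and we test the momentum equation with the difference. This yields $\int_0^T\|b\|^2dt\lesssim\varepsilon_0^2T^{1/2}$.

Because this bound grows, errors of critical size change only its constant. A time-weighted estimate then gives the sharp decay. Related potentials for the field appear in [12, 20], and growing bounds for an antiderivative are known from the theory of contact waves [11].

One term of top order is not controlled by the dissipation. As in [19, 8], we eliminate its coefficient $\partial_3u$ through the induction equation and add a cubic term to the energy.

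**Step 3: Vertical derivatives.** To pass from $L^2$ to $L^\infty$ we need decay of $\partial_3(u,b)$. We obtain it from negative horizontal Sobolev norms (cf. [9, 8]) and Fourier splitting [16]. In these norms the operators $u_3\partial_3$ and $b_3\partial_3$ lose a derivative. As for the anisotropic Navier–Stokes equations [6], the divergence constraint gives better bounds for vertical components. The gain pays for an interpolation with $H^M$.

## 3 Uniform estimates for all time

**Normalization.** Let $A=\operatorname{diag}(1,1,\kappa)$. Since $\bar B_3\ne0$, the form $A\xi\cdot\xi$ is positive definite on the plane $\bar B^\perp$, uniformly in $\kappa$. Choose an $A$-orthonormal basis $s_1,s_2$ of this plane. Let $s_3$ be $e_3/\bar B_3$ minus its $A$-orthogonal projection onto the plane. The matrix $S$ with rows $s_j$ and its inverse are bounded uniformly in $\kappa$, and

$$
S\bar B=e_3,\qquad SAS^T=\operatorname{diag}(1,1,\kappa'),\qquad 0\le\kappa'\le\bar B_3^{-2}.
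$$

We take $Sx$ as the new variable and $Su,Sb$ as the new unknowns, and write $\kappa$ for $\kappa'$. The pressure term becomes $SS^T\nabla p$. It is orthogonal to divergence-free fields for the scalar product $(v,w)=S^{-1}v\cdot S^{-1}w$, which we use from now on for the values of vector fields. Let $\mathbb P$ be the corresponding orthogonal projector onto divergence-free fields; it is a Fourier multiplier. Then (1.3) becomes

$$
\begin{aligned}
\partial_tu&=\Delta_hu+\kappa\partial_3^2u+\partial_3b+N_u,& N_u&=\mathbb P(b\cdot\nabla b-u\cdot\nabla u),\\
\partial_tb&=\partial_3u+N_b,& N_b&=b\cdot\nabla u-u\cdot\nabla b .
\end{aligned} \tag{3.1}
$$

Condition (1.2) is unchanged, and the norms in Theorem 1.1 are replaced by equivalent ones.

**Notation.** Put $U=(u,b)$, $U_3=(u_3,b_3)$, $N=(N_u,N_b)$ and $D_t=\partial_t+u\cdot\nabla$. For $\xi=(\xi_h,m)$ set

$$
k=|\xi_h|,\qquad \Theta=\min(k,1),\qquad q=k^2+\kappa m^2,\qquad r=\frac{qm^2}{q^2+m^2}.
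$$

A symbol in front of a function denotes the Fourier multiplier. Note that

$$
r\le q,\qquad r^{-1}\le k^{-2}+k^2m^{-2}+\kappa . \tag{3.2}
$$

We write $\|f\|$ for the norm of $L^2(\mathbb R^3)$ and $\|f\|_\sigma=\|k^\sigma f\|$. The homogeneous spaces $\dot H^\sigma$ always refer to the horizontal variables, and $L^p_3E=L^p(\mathbb R_{x_3};E)$. We set $\mathcal A=\dot H^{3/4}\cap\dot H^4$ and

$$
\langle f,g\rangle_X=\langle k^{-1/4}f,k^{-1/4}g\rangle+\sum_{i=1}^2\langle\partial_i^Mf,\partial_i^Mg\rangle .
$$

Thus $\|f\|_X$ controls $\|f\|_\sigma$ for $-\frac14\le\sigma\le M$.

Some decay rates hold only on average. Let $\langle t\rangle=1+t$ and $I_n=\{t\in[0,T]:2^n\le\langle t\rangle<2^{n+1}\}$. For a real function $g$ on $[0,T]$ define

$$
[g]_{p,\mu}=\sup_{n\ge0}2^{-n/p}\|\langle t\rangle^\mu g_+\|_{L^p(I_n)},
$$

and write $g\lesssim_pa\langle t\rangle^{-\mu}$ if $[g]_{p,\mu}\lesssim a$. Such a bound remains true when $p$ is decreased, and such bounds multiply according to Hölder's inequality. If $g\lesssim_1a\langle t\rangle^{-\mu}$, then

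$$
\int_0^T\langle t\rangle^jg\,dt\lesssim
\begin{cases}a\langle T\rangle^{j+1-\mu},&j+1>\mu,\\ a,&j+1<\mu.\end{cases} \tag{3.3}
$$

**The displacement.** Let $\mathcal H=\dot H^{-1/4}\cap\dot H^{M+2}$. The following lemma is proved in Appendix B.

**Lemma 3.1.** *There is a function $\varphi_0$, with bounded derivatives of all orders, that solves $(e_3+b_0)\cdot\nabla\varphi_0=b_0$, vanishes as $x_3\to-\infty$, and satisfies*

$$
\|\varphi_0\|_{L^\infty_3\mathcal H}+\|\partial_3\varphi_0\|_{L^1_3\mathcal H\cap L^\infty_3\mathcal H}\lesssim\varepsilon_0 . \tag{3.4}
$$

*Its limit $\varphi_+\in\mathcal H$ as $x_3\to+\infty$ is nonzero if (1.2) fails. For $\tau\ge1$, the mollification $\varphi^\tau$ of $\varphi_0$ in $x_3$ on the scale $\tau^{1/2}$ satisfies (3.4) and*

$$
\|\varphi_0-\varphi^\tau\|_{L^2_3\mathcal H}\lesssim\varepsilon_0\tau^{1/4},\qquad
\|\partial_3\varphi^\tau\|_{L^2_3\mathcal H}\lesssim\varepsilon_0\tau^{-1/4}. \tag{3.5}
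$$

Let $\varphi$ solve $D_t\varphi=u$ with $\varphi(0)=\varphi_0$, and put $\psi=\varphi-\varphi_0$. The operators $D_t$ and $(e_3+b)\cdot\nabla$ commute, so $(e_3+b)\cdot\nabla\varphi-b$ is transported by the flow. It vanishes initially, and therefore

$$
\partial_t\varphi=u-u\cdot\nabla\varphi,\qquad \partial_3\varphi=b-b\cdot\nabla\varphi . \tag{3.6}
$$

**The energy functionals.** On $[0,T]$ define

$$
\begin{aligned}
E_1&=\big[\|U\|_{-3/4}+\|\partial_3U\|_{-3/4}\big]_{\infty,0},\\
E_2&=\big[\|U\|_X+\|\partial_3\varphi\|_X\big]_{\infty,\frac14}+\big[\|\nabla_h\psi\|_X\big]_{\infty,-\frac14}+\big[\|\nabla_hu\|_X+\|\sqrt r\,b\|_{-1/4}\big]_{2,\frac34},\\
E_3&=\big[\|U\|_{H^M}\big]_{\infty,0}+\big[\|\nabla_hu\|_{H^M}+\|\Theta\partial_3b\|_{H^{M-1}}\big]_{2,\frac12},\\
E_4&=\big[\|\partial_3U\|_{3/4}\big]_{\infty,\frac34}+\big[\|\nabla_h\partial_3u\|_{3/4}+\|\sqrt r\,\partial_3U\|_{3/4}\big]_{2,\frac54},
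\end{aligned}
$$

and put $\varepsilon=\varepsilon(T)=\varepsilon_0+E_1+E_2+E_3+E_4$. We claim that, whenever $\varepsilon$ is below a fixed small constant,

$$
E_1^2+E_2^2+E_3^2+E_4^2+\int_0^T\|\sqrt q\,u\|_{H^M}^2\,dt\lesssim\varepsilon_0^2+\varepsilon^3 . \tag{3.7}
$$

**Proof of Theorem 1.1.** The standard energy method (see, e.g., [15]) gives a unique maximal solution $U\in\bigcap_jC([0,T^*);H^j)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla U\|_{L^\infty}dt=\infty$.

We check that $\varepsilon(T)$ is finite and continuous for $T<T^*$. The quadratic terms in (3.1) and their vertical derivatives are continuous in $L^2\cap L^2_3L^1(\mathbb R^2)$, which controls $\|\cdot\|_{-3/4}$. The linear semigroup is a contraction at each frequency, so $U$ and $\partial_3U$ are continuous in that norm. Since $D_t\psi=u-u\cdot\nabla\varphi_0$, the function $\psi$ is continuous in every $H^j$. By (3.6) and (A.2), $\partial_t\psi$ and $\partial_3\varphi$ are continuous in $X$. Moreover $\varepsilon(0)\lesssim\varepsilon_0$.

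By (3.7), $\varepsilon^2\le C_1(\varepsilon_0^2+\varepsilon^3)$ as long as $\varepsilon$ is small. If $\varepsilon_*$ is small, a continuity argument gives $\varepsilon(T)\lesssim\varepsilon_0$ for all $T<T^*$. Hence $T^*=\infty$. The bounds (1.4) and (1.5) follow from (3.7) and from (3.12) below. ∎

The rest of this section proves (3.7).

### 3.1 Preliminary bounds

For $0\le\ell\le M-1$ put $Z_\ell=\|\Theta^{3/4}\partial_3U\|_{H^\ell}$. The next lemma follows from the definition of the functionals by interpolation. The details are in Appendix B.

**Lemma 3.2.** *For $\frac12\le\sigma\le5$, $-\frac14\le\sigma'\le0$ and $i=1,2$,*

$$
\|U\|_{L^\infty_3\dot H^\sigma}\lesssim\varepsilon\langle t\rangle^{-1/2}, \tag{3.8}
$$

$$
\|u\|_{L^2_3\mathcal A}\lesssim\|\nabla_hu\|_X\lesssim_2\varepsilon\langle t\rangle^{-3/4}, \tag{3.9}
$$

$$
\|\partial_3U_3\|_{\sigma'}\lesssim_2\varepsilon\langle t\rangle^{-3/4},\qquad
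\|U_3\|_{L^\infty_3\dot H^{\sigma'}}\lesssim_4\varepsilon\langle t\rangle^{-1/2}, \tag{3.10}
$$

$$
\|\partial_3U\|_{1/2}+\|\partial_3^2U\|_{1/2}\lesssim\varepsilon\langle t\rangle^{-9/16},\qquad
\|\partial_3^2U\|_{7/8}\lesssim_{16}\varepsilon\langle t\rangle^{-3/4}, \tag{3.11}
$$

$$
Z_3+\|U\|_{W^{1,\infty}}\lesssim\varepsilon\langle t\rangle^{-1/2},\qquad
\|\nabla_hu\|_{W^{1,\infty}}\lesssim_2\varepsilon\langle t\rangle^{-1}, \tag{3.12}
$$

$$
\|\partial_i^{M-1}\nabla u\|\lesssim_2\varepsilon\langle t\rangle^{-3/4},\qquad
\|\partial_i^{M-1}\nabla b\|\lesssim_2\varepsilon\langle t\rangle^{-1/4}, \tag{3.13}
$$

$$
\|\nabla\varphi\|_{L^\infty_3\mathcal A}\lesssim\varepsilon,\qquad
\|u\cdot\nabla\varphi\|_X+\|b\cdot\nabla\varphi\|_X\lesssim\varepsilon^2\langle t\rangle^{-1/4}. \tag{3.14}
$$

We next bound the quadratic terms.

**Lemma 3.3.** *We have*

$$
\|U\otimes U\|_X+\|U\otimes U\|_{-3/4}\lesssim\varepsilon^2\langle t\rangle^{-3/4}, \tag{3.15}
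$$

$$
\|u\otimes b\|_{1/4}+\|u\otimes b\|_{L^2_3\mathcal A}\lesssim_2\varepsilon^2\langle t\rangle^{-5/4}, \tag{3.16}
$$

$$
\|\partial_3(U_3\otimes U)\|_{-1/4}+\|\partial_3N\|_{-1/4}+\|\partial_3N_b\|_{3/4}\lesssim_2\varepsilon^2\langle t\rangle^{-5/4}, \tag{3.17}
$$

$$
\|\partial_3(U_3\otimes U)\|_{-3/4}+\|\partial_3N\|_{-3/4}\lesssim_2\varepsilon^2\langle t\rangle^{-17/16}. \tag{3.18}
$$

*Proof.* We apply (A.1) and (A.2) on each horizontal plane, with one factor in $L^2_3$ and the other in $L^\infty_3$. The left side of (3.15) is at most $C\|U\|_X\|U\|_{L^\infty_3(\dot H^{1/2}\cap\mathcal A)}$. The left side of (3.16) is at most $C\|u\|_{L^2_3\mathcal A}\|b\|_{L^\infty_3(\dot H^{1/2}\cap\mathcal A)}$. Now use (3.8) and (3.9).

For $f,g\in\{u,b\}$, the relation $\partial_3f_3=-\nabla_h\cdot f_h$ gives

$$
\partial_3(f\cdot\nabla g)=R+f_h\cdot\nabla_h\partial_3g+f_3\partial_3^2g,\qquad
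R=\partial_3f_h\cdot\nabla_hg-(\nabla_h\cdot f_h)\partial_3g .
$$

These three terms and the two terms of $\partial_3(f_3g)$ are bounded, up to constants, as follows:

$$
\begin{array}{c|c|c}
\text{term}&\text{in }\|\cdot\|_{-1/4}&\text{in }\|\cdot\|_{-3/4}\\ \hline
(\partial_3f_3)g&\|\partial_3U_3\|_{-1/4}\|U\|_{L^\infty_3\mathcal A}&\|\partial_3U_3\|_{-1/4}\|U\|_{L^\infty_3\dot H^{1/2}}\\
f_3\partial_3g&\|U_3\|_{L^\infty_3\dot H^0}\|\partial_3U\|_{3/4}&\|U_3\|_{L^\infty_3\dot H^{-1/4}}\|\partial_3U\|_{1/2}\\
R&\|\partial_3U\|_{3/4}\|U\|_{L^\infty_3\dot H^1}&\|\partial_3U\|_{3/4}\|U\|_{L^\infty_3\dot H^{1/2}}\\
f_h\cdot\nabla_h\partial_3g&\|\partial_3U\|_{3/4}\|U\|_{L^\infty_3\mathcal A}&\|\partial_3U\|_{3/4}\|U\|_{L^\infty_3\dot H^{1/2}}\\
f_3\partial_3^2g&\|U_3\|_{L^\infty_3\dot H^{-1/8}}\|\partial_3^2U\|_{7/8}&\|U_3\|_{L^\infty_3\dot H^{-1/4}}\|\partial_3^2U\|_{1/2}
\end{array}
$$

By $E_4$, (3.8), (3.10) and (3.11), each entry of the middle column is $\lesssim_2\varepsilon^2\langle t\rangle^{-5/4}$. Each entry of the right column is $\lesssim_2\varepsilon^2\langle t\rangle^{-17/16}$.

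In $N_b$ only the pairs $(f,g)=(u,b)$ and $(b,u)$ occur. Since $\|\nabla_h\partial_3b\|_{L^\infty_3\dot H^{3/4}}\lesssim Z_3$,

$$
\begin{aligned}
\|\partial_3N_b\|_{3/4}\lesssim{}&\|\partial_3U\|_{3/4}\|\nabla_hU\|_{L^\infty_3\mathcal A}+\|b\|_{L^\infty_3\mathcal A}\|\nabla_h\partial_3u\|_{3/4}\\
&+\|u\|_{L^2_3\mathcal A}Z_3+\|U\|_{L^\infty_3\dot H^{7/8}}\|\partial_3^2U\|_{7/8}\lesssim_2\varepsilon^2\langle t\rangle^{-5/4}.\qquad∎
\end{aligned}
$$

The dissipation of $b$ is recovered from a cross term of Shizuta–Kawashima type [17]. Put

$$
F=U\otimes U,\qquad G=\big(\partial_3(U_3\otimes U),\,\nabla_h(u\otimes b)\big),\qquad d=q|\hat u|^2+r|\hat b|^2 .
$$

By (3.2), $d\ge r|\hat U|^2$.

**Lemma 3.4.** *There is a function $\mathcal L(t,\xi)$ with $\frac34|\hat U|^2\le\mathcal L\le\frac54|\hat U|^2$ such that*

$$
\partial_t\mathcal L+\tfrac14d\lesssim\min\big\{|\hat F|^2+|\hat G||\hat U|,\ |\hat N||\hat U|\big\}, \tag{3.19}
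$$

$$
\partial_t\mathcal L+\tfrac14d\lesssim k^{-2}|\hat N|^2+\big(\kappa+\mathbf 1_{\{|m|\le k^2\}}k^2m^{-2}\big)|\hat N_b|^2 . \tag{3.20}
$$

*Proof.* Let $\beta=q/(q^2+m^2)$, $Q=\operatorname{Re}(\hat u,im\hat b)$ and $\mathcal L=|\hat U|^2-\beta Q$. We have $\beta|m|\le\frac12$, $\beta q\le1$ and $\beta m^2=r$. By (3.1),

$$
\partial_tQ=m^2|\hat b|^2-m^2|\hat u|^2-qQ+\operatorname{Re}(\hat N_u,im\hat b)+\operatorname{Re}(\hat u,im\hat N_b).
$$

Since $\beta q|Q|\le\frac12r|\hat b|^2+\frac12q|\hat u|^2$ and $r\le q$, it follows that

$$
\partial_t\mathcal L+\tfrac12d\lesssim|\hat N_u|\big(|\hat u|+\beta|m||\hat b|\big)+|\hat N_b||\hat U| .
$$

The bracket is bounded both by $C|\hat U|$ and by $Ck^{-1}d^{1/2}$. The divergence form of the quadratic terms gives $|\hat N_u|\lesssim k|\hat F|+|\hat G|$ and $|\hat N_b|\lesssim|\hat G|$. Young's inequality now yields (3.19). For (3.20), use also $|\hat U|\le r^{-1/2}d^{1/2}$ and (3.2). ∎

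### 3.2 Estimate of negative horizontal derivatives

Multiply the first bound in (3.19) by $k^{-3/2}$ and the second by $m^2k^{-3/2}$, and integrate in $\xi$. By (3.15), (3.16) and (3.18),

$$
\frac d{dt}\int(1+m^2)k^{-3/2}\mathcal L\,d\xi
\lesssim\|F\|_{-3/4}^2+\varepsilon\big(\|G\|_{-3/4}+\|\partial_3N\|_{-3/4}\big)\lesssim_1\varepsilon^3\langle t\rangle^{-17/16}.
$$

Hence, by (3.3),

$$
E_1^2\lesssim\varepsilon_0^2+\varepsilon^3 . \tag{3.21}
$$

### 3.3 Estimate of horizontal derivatives

For $\partial\in\{\partial_1,\partial_2,\partial_3\}$ let $\mathcal C(f,g)=\partial^M(f\cdot\nabla g)-f\cdot\nabla\partial^Mg$. Since $u$ and $b$ are divergence free,

$$
\frac12\frac d{dt}\|\partial^MU\|^2+\|\sqrt q\,\partial^Mu\|^2
=\langle\mathcal C(b,b)-\mathcal C(u,u),\partial^Mu\rangle+\langle\mathcal C(b,u)-\mathcal C(u,b),\partial^Mb\rangle . \tag{3.22}
$$

In this subsection $\partial$ is $\partial_1$ or $\partial_2$, and $w=\partial^Mb$. We call a term *acceptable* if its absolute value is $\lesssim_1\varepsilon^3\langle t\rangle^{-3/2}$.

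By (A.4),

$$
\|\mathcal C(f,g)\|\lesssim\|\partial f\|_{L^\infty}\|\partial^{M-1}\nabla g\|+\|\nabla g\|_{L^\infty}\|\partial^Mf\| .
$$

With (3.12) and (3.13) this gives

$$
\|\mathcal C(f,g)\|\lesssim_2\varepsilon^2\langle t\rangle^{-3/4}\quad\text{for }f,g\in\{u,b\},\qquad
\|\mathcal C(u,b)\|\lesssim_1\varepsilon^2\langle t\rangle^{-5/4}. \tag{3.23}
$$

Applying (A.4) to the functions $\partial b$ and $\partial\nabla u$, we also find

$$
\|\mathcal C(b,u)-w_3\partial_3u\|\lesssim\|\partial b\|_{L^\infty}\|\partial^{M-1}\nabla u\|+\|\nabla_hu\|_{W^{1,\infty}}\|b\|_X\lesssim_2\varepsilon^2\langle t\rangle^{-5/4}.
$$

Recall that $\|\partial^Mu\|\lesssim_2\varepsilon\langle t\rangle^{-3/4}$ and $\|w\|\lesssim\varepsilon\langle t\rangle^{-1/4}$. The right side of (3.22) therefore equals $J=\int w_3(\partial_3u,w)\,dx$ plus acceptable terms.

To treat $J$, put $K=\int w_3(b,w)\,dx$ and use $\partial_3u=D_tb-b\cdot\nabla u$. Then

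$$
J=\frac{dK}{dt}-\int w_3(b\cdot\nabla u,w)\,dx-\int\big\{D_tw_3\,(b,w)+w_3(b,D_tw)\big\}\,dx .
$$

The first integral is acceptable by (3.12). In the second,

$$
D_tw=\partial_3\partial^Mu+b\cdot\nabla\partial^Mu+\mathcal C(b,u)-\mathcal C(u,b).
$$

By $E_3$ and (3.23), the last three terms have $L^2$ norm $\lesssim_2\varepsilon^2\langle t\rangle^{-3/4}$, so their contribution is acceptable.

There remain integrals of the form $\int b\,w\,\partial_3\partial^Mu\,dx$, where we omit component indices. Integrating by parts in $x_3$ and then in the direction of $\partial$ turns them into

$$
-\int\partial_3b\,w\,\partial^Mu\,dx+\int\partial_3\partial^{M-1}b\,\big(\partial b\,\partial^Mu+b\,\partial^{M+1}u\big)\,dx .
$$

This is at most $C\|b\|_{W^{1,\infty}}\|\partial^{M-1}\nabla b\|\,\|\nabla_hu\|_X$, which is acceptable.

Write $K_i$ for $K$ when $\partial=\partial_i$. Since $|K_i|\lesssim\varepsilon\|U\|_X^2$, the functional

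$$
\mathcal E=\int k^{-1/2}\mathcal L\,d\xi+\sum_{i=1}^2\big(\|\partial_i^MU\|^2-2K_i\big)
$$

is equivalent to $\|U\|_X^2$. We estimate its first part by (3.19). The resulting terms $\|F\|_{-1/4}^2$ and $\|G\|_{-1/4}\|U\|_{-1/4}$ are acceptable by (3.15)–(3.17). Thus, for some $c>0$,

$$
\frac{d\mathcal E}{dt}+c\,\mathcal D\lesssim_1\varepsilon^3\langle t\rangle^{-3/2},\qquad
\mathcal D:=\|\sqrt q\,u\|_X^2+\|\sqrt r\,b\|_{-1/4}^2 .
$$

Put $\tau=\langle T\rangle$ and $a=\varepsilon_0^2+\varepsilon^3$. Integrating with the weights $1$ and $\langle t\rangle$, we obtain

$$
\int_0^T\mathcal D\,dt\lesssim a,\qquad
Y:=\tau\|U(T)\|_X^2+\int_0^T\langle t\rangle\mathcal D\,dt\lesssim\int_0^T\|U\|_X^2\,dt+a\tau^{1/2}. \tag{3.24}
$$

### 3.4 Estimate of the displacement

We now bound the integral on the right of (3.24). Set $W=\varphi-\varphi^\tau=\psi+(\varphi_0-\varphi^\tau)$, where $\tau=\langle T\rangle$ is fixed. By (3.5) and $E_2$,

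$$
\|\nabla W(t)\|_X\lesssim\varepsilon\tau^{1/4}\qquad\text{for }0\le t\le T. \tag{3.25}
$$

In the following identity, which comes from (3.1) and (3.6), the terms $\langle\nabla_hu,\nabla_hW\rangle_X$ have cancelled:

$$
\begin{aligned}
\frac d{dt}\Big(\langle u,W\rangle_X+\frac12\|\nabla_hW\|_X^2\Big)={}&-\langle b+\kappa\partial_3u,\partial_3W\rangle_X+\|u\|_X^2-\langle u,u\cdot\nabla\varphi\rangle_X\\
&+\langle N_u,W\rangle_X-\langle\nabla_h(u\cdot\nabla\varphi),\nabla_hW\rangle_X .
\end{aligned} \tag{3.26}
$$

We have $\partial_3W=b-b\cdot\nabla\varphi-\partial_3\varphi^\tau$. By (3.5) and (3.14), the first line on the right of (3.26) is at most

$$
-\tfrac12\|b\|_X^2+\|u\|_X^2+C\big(\mathcal D+\varepsilon_0^2\tau^{-1/2}+\varepsilon^3\langle t\rangle^{-1/2}\big).
$$

By (3.15) and (3.25),

$$
|\langle N_u,W\rangle_X|\lesssim\|U\otimes U\|_X\|\nabla W\|_X\lesssim\varepsilon^3\tau^{1/4}\langle t\rangle^{-3/4}.
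$$

We claim that the last term of (3.26) obeys the same bound, with $\lesssim_2$ in place of $\lesssim$. For the negative-order part of the scalar product, (A.2) and (3.14) give

$$
\|u\cdot\nabla\varphi\|_{3/4}\lesssim\varepsilon\|u\|_{3/4}\lesssim\varepsilon\|\nabla_hu\|_X .
$$

For the top-order part, let $\partial^\alpha$ be a horizontal derivative of order $M+1$ and write

$$
\partial^\alpha(u\cdot\nabla\varphi)=u\cdot\nabla\partial^\alpha W+u\cdot\nabla\partial^\alpha\varphi^\tau+[\partial^\alpha,u]\cdot\nabla\varphi .
$$

The first term is orthogonal to $\partial^\alpha W$. The second has $L^2$ norm $\lesssim\varepsilon_0\|u\|_{L^2_3\mathcal A}$. For the third, decompose $\nabla\varphi=(\nabla_h\varphi_0,0)+(\nabla_h\psi,\partial_3\varphi)$ and use (A.5):

$$
\|[\partial^\alpha,u]\cdot\nabla\varphi\|\lesssim\varepsilon\|\nabla_hu\|_X+\|\nabla_hu\|_{L^\infty}\big(\|\nabla_h\psi\|_X+\|\partial_3\varphi\|_X\big)\lesssim_2\varepsilon^2\langle t\rangle^{-3/4}.
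$$

Together with (3.9) and (3.25), this proves the claim.

It remains to bound the boundary terms. At $t=0$ they are $\lesssim\varepsilon_0^2\tau^{1/2}$ by (3.5). At $t=T$, (3.6) and (3.14) give

$$
\|W(T)\|_X\lesssim\varepsilon_0\tau^{1/4}+\tau^{1/2}\Big(\int_0^T\|u\|_X^2\,dt\Big)^{1/2}+\varepsilon^2\tau^{3/4}.
$$

We integrate (3.26), use the first bound in (3.24), and apply Young's inequality to $\langle u,W\rangle_X(T)$. For every $\eta\in(0,1)$ we obtain

$$
\|\nabla_hW(T)\|_X^2+\int_0^T\|b\|_X^2\,dt\le\eta Y+C_\eta\Big(\int_0^T\|u\|_X^2\,dt+a\tau^{1/2}\Big). \tag{3.27}
$$

Splitting frequencies at $k^2=(\eta'\langle t\rangle)^{-1}$ shows that, for $\eta'\in(0,1)$,

$$
\|u\|_X^2\le\eta'\langle t\rangle\|\nabla_hu\|_X^2+C_{\eta'}\langle t\rangle^{-1/2}\|u\|_{-3/4}^2 .
$$

By (3.21), it follows that $\int_0^T\|u\|_X^2dt\le\eta'Y+C_{\eta'}a\tau^{1/2}$. Insert this and (3.27) into (3.24). Choosing first $\eta$ and then $\eta'$ small, we conclude that

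$$
Y+\|\nabla_hW(T)\|_X^2\lesssim a\tau^{1/2}.
$$

The same bound holds with $T$ replaced by any earlier time. The quantity $\|\nabla_h\psi\|_X$ is then controlled by (3.5), and $\|\partial_3\varphi\|_X$ by (3.6) and (3.14). Therefore

$$
E_2^2\lesssim a . \tag{3.28}
$$

### 3.5 Estimate of vertical derivatives

Take $\partial=\partial_3$ in (3.22). Expand the commutators and use $\partial_3f_3=-\nabla_h\cdot f_h$. The right side becomes a sum of terms

$$
J_j=\int\partial_3^jf\ \nabla_h\partial_3^{M-j}g\ \partial_3^Mh\,dx,\qquad1\le j\le M,
$$

where $f,g,h$ are components of $U$. By $E_4$, $E_3$ and Hölder's inequality in frequency,

$$
Z_0\lesssim\varepsilon\langle t\rangle^{-3/4},\qquad
Z_{M-1}\lesssim_{8/3}\varepsilon\langle t\rangle^{-3/8},\qquad
Z_\ell\lesssim Z_0^{1-\frac\ell{M-1}}Z_{M-1}^{\frac\ell{M-1}} .
$$

We distinguish three cases.

- If $j=M$, then (A.7) and (3.8) give $|J_M|\lesssim\varepsilon\langle t\rangle^{-1/2}Z_{M-1}^2\lesssim_1\varepsilon^3\langle t\rangle^{-5/4}$.
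- If $j\le2$, then (A.6) gives $|J_j|\lesssim\varepsilon\|\partial_3^jf\|_{L^\infty}\|\nabla_h\partial_3^{M-j}g\|\lesssim\varepsilon Z_{j+1}Z_{M-j}$.
- If $3\le j\le M-1$, then (A.1) gives $|J_j|\lesssim\varepsilon\|\partial_3^jf\|_{3/4}\|\nabla_h\partial_3^{M-j}g\|_{L^\infty_3\dot H^{1/4}}\lesssim\varepsilon Z_jZ_{M-j+2}$.

In the last two cases the indices of $Z$ add up to at most $M+2$. With $\vartheta=3/(M-1)<\frac16$,

$$
|J_j|\lesssim\varepsilon Z_0^{1-\vartheta}Z_{M-1}^{1+\vartheta}\lesssim_1\varepsilon^3\langle t\rangle^{-\frac98+\frac38\vartheta}\le\varepsilon^3\langle t\rangle^{-17/16}.
$$

All the $J_j$ are thus integrable in time. Combining this with (3.24) and (3.28), we get

$$
\sup_{[0,T]}\|U\|_{H^M}^2+\int_0^T\|\sqrt q\,u\|_{H^M}^2\,dt\lesssim a . \tag{3.29}
$$

For the dissipation of $b$, use the scalar product $\langle f,g\rangle_*=\langle\Theta f,\Theta g\rangle_{H^{M-1}}$. By (3.1),

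$$
\|\partial_3b\|_*^2=\frac d{dt}\langle u,\partial_3b\rangle_*+\|\partial_3u\|_*^2+\langle qu-N_u,\partial_3b\rangle_*+\langle\partial_3u,N_b\rangle_* .
$$

Here $\|\partial_3u\|_*+\|qu\|_*\lesssim\|\sqrt q\,u\|_{H^M}$, and $\|N\|_*\lesssim\|U\|_{L^\infty}\|U\|_{H^M}\lesssim\varepsilon^2\langle t\rangle^{-1/2}$. Integration over $I_n$ and (3.29) give $\int_{I_n}\|\partial_3b\|_*^2dt\lesssim a$. Hence

$$
E_3^2\lesssim a . \tag{3.30}
$$

### 3.6 Decay of the first vertical derivative

Multiply (3.20) by $\langle t\rangle^2m^2k^{3/2}$ and integrate in $\xi$. When $|m|\le k^2$ we have $|\hat N_b|\lesssim(k+k^2)|\widehat{u\otimes b}|$. By (3.16) and (3.17), the right side is therefore bounded by a constant times

$$
\langle t\rangle^2\big(\|\partial_3N\|_{-1/4}^2+\|\partial_3N_b\|_{3/4}^2+\|u\otimes b\|_{L^2_3\mathcal A}^2\big)\lesssim_1\varepsilon^4\langle t\rangle^{-1/2}.
$$

Differentiating the time weight produces $2\langle t\rangle\int m^2k^{3/2}\mathcal L\,d\xi$. Where $r\langle t\rangle\ge20$, this term is absorbed by half of the dissipation, since $d\ge r|\hat U|^2$. Elsewhere, (3.2) shows that

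$$
k^2\lesssim\langle t\rangle^{-1},\qquad\text{or}\qquad m^2\lesssim k^2\langle t\rangle^{-1},\qquad\text{or}\qquad\langle t\rangle\lesssim1 .
$$

These three regions contribute at most constant multiples of

$$
\langle t\rangle^{-1/2}\|\partial_3U\|_{-3/4}^2,\qquad\|U\|_{7/4}^2,\qquad\langle t\rangle^{-1/2}\|U\|_{H^M}^2,
$$

respectively. Each is $\lesssim a\langle t\rangle^{-1/2}$, by (3.21), (3.28) and (3.29). Integrating in time, we find that for all $t\le T$,

$$
\langle t\rangle^2\|\partial_3U(t)\|_{3/4}^2+\int_0^t\langle s\rangle^2\big(\|\nabla_h\partial_3u\|_{3/4}^2+\|\sqrt r\,\partial_3U\|_{3/4}^2\big)\,ds\lesssim a\langle t\rangle^{1/2}.
$$

Thus $E_4^2\lesssim a$. Together with (3.21) and (3.28)–(3.30), this proves (3.7).

## 4 Large-time behavior and the limit $\kappa\to0$

### 4.1 Optimality of the decay rate

We prove Theorem 1.4(i) in the coordinates of Section 3. If (1.2) fails, then $\varphi_+$ is a nonzero element of $L^2(\mathbb R^2)$. Hence there is a matrix field $\chi\in C_c^\infty(\mathbb R^2)$ with $c_0:=\int\nabla_h\varphi_+:\chi\,dx_h\ne0$. Put

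$$
h(t,x_3)=\int\nabla_h\varphi(t,x_h,x_3):\chi(x_h)\,dx_h .
$$

The function $h(0,\cdot)$ tends to $0$ at $-\infty$ and to $c_0$ at $+\infty$. In the rest of this subsection, constants may depend on $\chi$. The bound on $E_2$ gives the first estimate below. The second follows by moving $\nabla_h$ onto $\chi$ and using (3.6) and (3.14):

$$
\|h(t)-h(0)\|_{L^2(\mathbb R)}\lesssim\varepsilon_0\langle t\rangle^{1/4},\qquad
\|\partial_3h(t)\|_{L^2(\mathbb R)}\lesssim\|b(t)\| .
$$

For $t\ge1$, the averages of $h(t)$ over the two intervals $\pm[R\sqrt t,2R\sqrt t]$ differ from those of $h(0)$ by at most $C\varepsilon_0R^{-1/2}$. Fix $R$ so that this is less than $|c_0|/8$. For large $t$, the two averages of $h(t)$ then differ from each other by at least $|c_0|/2$. Consequently

$$
\tfrac12|c_0|\le(4R\sqrt t)^{1/2}\|\partial_3h(t)\|_{L^2(\mathbb R)}\lesssim R^{1/2}t^{1/4}\|b(t)\| ,
$$

which is the assertion.

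### 4.2 Convergence of the solutions

We return to the original coordinates and put $V=(u^\kappa-u^0,b^\kappa-b^0)$. The $L^2$ estimate for the difference of the two systems (1.3) gives

$$
\frac d{dt}\|V\|^2\lesssim\|\nabla(u^0,b^0)\|_{L^\infty}\|V\|^2+\kappa\|\partial_3^2u^\kappa\|\,\|V\| .
$$

By (1.4) and (1.5),

$$
\|V(t)\|\lesssim\min\{\kappa e^{Ct},\langle t\rangle^{-1/4}\}.
$$

The supremum over $t\ge0$ of the right side tends to zero with $\kappa$. Interpolation with (1.4) proves Theorem 1.4(ii). ∎

## Appendix A. Product and interpolation inequalities

The following facts on $\mathbb R^2$ are standard; see [2, Chapter 2]. If $\sigma_1,\sigma_2<1$ and $\sigma_1+\sigma_2>0$, then

$$
\|fg\|_{\dot H^{\sigma_1+\sigma_2-1}}\lesssim\|f\|_{\dot H^{\sigma_1}}\|g\|_{\dot H^{\sigma_2}} . \tag{A.1}
$$

The space $\mathcal A$ is an algebra contained in $\dot B^1_{2,1}\cap W^{2,\infty}$. For $|\sigma|<1$ and $s>0$,

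$$
\|fg\|_{\dot H^\sigma}\lesssim\|f\|_{\mathcal A}\|g\|_{\dot H^\sigma},\qquad
\|fg\|_{\dot H^s}\lesssim\|f\|_{\mathcal A}\|g\|_{\dot H^s}+\|g\|_{\mathcal A}\|f\|_{\dot H^s}. \tag{A.2}
$$

On $\mathbb R^3$, differentiating $\|f(\cdot,x_3)\|_{\dot H^\sigma}^2$ in $x_3$ gives

$$
\|f\|_{L^\infty_3\dot H^\sigma}^2\lesssim\|f\|_{\sigma_1}\|\partial_3f\|_{\sigma_2},\qquad\sigma_1+\sigma_2=2\sigma . \tag{A.3}
$$

The Gagliardo–Nirenberg inequality on lines gives, for a coordinate derivative $\partial$,

$$
\|\partial^if\,\partial^jg\|\lesssim\|f\|_{L^\infty}\|\partial^{i+j}g\|+\|g\|_{L^\infty}\|\partial^{i+j}f\| . \tag{A.4}
$$

On $\mathbb R^2$, for $|\alpha|=M+1$, we have the Moser commutator estimate

$$
\|[\partial^\alpha,f]g\|_{L^2}\lesssim\|\nabla_hf\|_{L^\infty}\|g\|_{\dot H^M}+\|g\|_{L^\infty}\|f\|_{\dot H^{M+1}} . \tag{A.5}
$$

Since $\Theta^{-3/4}(1+|\xi|)^{-2}\in L^2(\mathbb R^3)$,

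$$
\|f\|_{L^\infty}\lesssim\|\Theta^{3/4}f\|_{H^2}. \tag{A.6}
$$

Finally,

$$
\Big|\int_{\mathbb R^3}f\,h\,\nabla_hg\,dx\Big|\lesssim\|g\|_{L^\infty_3(\dot H^{1/2}\cap\dot H^4)}\|\Theta^{3/4}f\|\,\|\Theta^{3/4}h\| . \tag{A.7}
$$

To prove (A.7), work on one horizontal plane and split $f$ and $h$ at $k=1$. The low-frequency parts are bounded in $\dot H^{3/4}\cap L^\infty$, and the high-frequency parts in $L^2$.

- The product of two low parts lies in $\dot H^{1/2}$ by (A.1), and is paired with $\nabla_hg\in\dot H^{-1/2}$.
- The product of a low and a high part lies in $L^2$, and is paired with $\nabla_hg\in L^2$.
- The product of two high parts lies in $L^1$, and is paired with $\nabla_hg\in L^\infty$.

Integration in $x_3$ gives (A.7).

## Appendix B. Proofs of Lemmas 3.1 and 3.2

**Proof of Lemma 3.1.** We have $1+b_{0,3}\ge\frac12$. With $g=b_0/(1+b_{0,3})$, the equation for $\varphi_0$ reads

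$$
\partial_3\varphi_0+g_h\cdot\nabla_h\varphi_0=g .
$$

This is a transport equation on $\mathbb R^2$ with $x_3$ as time. The weight in the definition of $\varepsilon_0$ gives

$$
\|g\|_{L^1_3H^{M+3}(\mathbb R^2)}+\|g\|_{(L^1_3\cap L^\infty_3)(H^{M+2}\cap L^1)(\mathbb R^2)}\lesssim\varepsilon_0 .
$$

By the usual transport estimate, the solution that vanishes at $x_3=-\infty$ is bounded by $C\varepsilon_0$ in $L^\infty_3H^{M+3}(\mathbb R^2)$. Since $b_0$ is a Schwartz field, the same argument and the equation show that all its derivatives are bounded. The equation also gives, for each $x_3$,

$$
\|\partial_3\varphi_0(\cdot,x_3)\|_{H^{M+2}\cap L^1}\lesssim\|g(\cdot,x_3)\|_{H^{M+2}\cap L^1}.
$$

As $H^{M+2}\cap L^1\subset\mathcal H$, we obtain (3.4) and the existence of $\varphi_+$.

Along a field line $\gamma$ we have $\frac d{ds}\varphi_0(\gamma)=b_0(\gamma)$. The integral in (1.2) is therefore the value of $\varphi_+$ at $\lim_{s\to\infty}\gamma_h(s)$. So $\varphi_+\ne0$ if (1.2) fails.

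The difference $\varphi_0-\varphi^\tau$ is bounded by $C\varepsilon_0\tau^{1/2}$ in $L^1_3\mathcal H$ and by $C\varepsilon_0$ in $L^\infty_3\mathcal H$. This gives the first bound in (3.5). The second follows from Young's convolution inequality and $\partial_3\varphi_0\in L^1_3\mathcal H$. ∎

**Proof of Lemma 3.2.**

*Proof of (3.8) and (3.9).* Apply (A.3) with $\sigma_2=\frac34$, and use $E_2$ and $E_4$. This gives (3.8). The same argument applied to $\nabla_hu$ gives

$$
\|\nabla_hu\|_{L^\infty_3\dot H^\sigma}\lesssim_2\varepsilon\langle t\rangle^{-1},\qquad\tfrac12\le\sigma\le5 . \tag{B.1}
$$

The bound (3.9) is immediate from $E_2$.

*Proof of (3.10).* For $u_3$, use $\partial_3u_3=-\nabla_h\cdot u_h$. For $b_3$, the divergence constraint gives $|m\hat b_3|\lesssim\min(k,|m|)|\hat b|$. If $k\le1$, then $\min(k,|m|)\lesssim\sqrt r$ by (3.2). Hence

$$
\|\partial_3b_3\|_{\sigma'}\lesssim\|\sqrt r\,b\|_{-1/4}+\|\partial_3b\|_{3/4}\lesssim_2\varepsilon\langle t\rangle^{-3/4}.
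$$

The second bound in (3.10) follows from (A.3) with $\sigma_1=\sigma_2=\sigma'$.

*Proof of (3.11).* Interpolation between $E_1$ and $E_4$ gives $\|\partial_3U\|_\sigma\lesssim\varepsilon\langle t\rangle^{-(\sigma+3/4)/2}$ for $|\sigma|\le\frac34$. The first bound follows from this and from

$$
k^{1/2}m^2=(k^{3/5}|m|)^{5/6}(|m|^7)^{1/6}.
$$

Next, (3.2) implies $k|m|\lesssim\sqrt r\,(1+|\xi|)^2$. Therefore

$$
k^{7/8}m^2\lesssim\big(k^{3/4}|m|\big)^{19/24}\big(\sqrt r\,k^{3/4}|m|\big)^{1/8}\big((1+|\xi|)^{24}\big)^{1/12}.
$$

Now use Hölder's inequality in $\xi$, together with $E_4$ and $E_3$. The resulting rate is $\frac{19}{24}\cdot\frac34+\frac18\cdot\frac54=\frac34$, and the time exponent is $16$. This step uses $M\ge24$.

*Proof of (3.12).* The bounds for $U$, $\nabla_hU$, $\nabla_hu$ and $\nabla_h^2u$ in $L^\infty$ follow from (3.8) and (B.1). By (A.6) and interpolation with $H^M$,

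$$
\|\partial_3U\|_{L^\infty}\lesssim Z_3\lesssim Z_0^{20/23}\|U\|_{H^M}^{3/23}\lesssim\varepsilon\langle t\rangle^{-15/23},
$$

$$
\|\nabla_h\partial_3u\|_{L^\infty}\lesssim\|\nabla_h\partial_3u\|_{3/4}^{10/11}\|u\|_{H^M}^{1/11}\lesssim_2\varepsilon\langle t\rangle^{-25/22}.
$$

*Proof of (3.13).* The horizontal derivatives are controlled by $E_2$. Also $\|\partial_i^{M-1}\partial_3b\|\lesssim\|\Theta\partial_3b\|_{H^{M-1}}$, which is controlled by $E_3$. If $|m|\le k^2$, then $k^{M-1}|m|\le k^{M+1}$. Otherwise $k^{M-1}|m|\lesssim(k^{7/4}|m|)^{1/2}\big(k(1+|\xi|)^M\big)^{1/2}$. Hence

$$
\|\partial_i^{M-1}\partial_3u\|\lesssim\|\nabla_hu\|_X+\|\nabla_h\partial_3u\|_{3/4}^{1/2}\|\nabla_hu\|_{H^M}^{1/2}\lesssim_2\varepsilon\langle t\rangle^{-3/4}.
$$

*Proof of (3.14).* Fix $t$, and let $\tau=\langle t\rangle$ and $W=\varphi(t)-\varphi^\tau$. By $E_2$ and (3.5),

$$
\|\nabla_hW\|_X\lesssim\varepsilon\tau^{1/4},\qquad\|\partial_3W\|_X\lesssim\varepsilon\tau^{-1/4}.
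$$

Then (A.3) gives $\|\nabla_hW\|_{L^\infty_3\mathcal A}\lesssim\varepsilon$. By (3.4), the same bound holds for $\nabla_h\varphi$ and $\nabla_h\psi$. From (3.6) and (3.8),

$$
\|\partial_3\varphi\|_{L^\infty_3\mathcal A}\lesssim\varepsilon\big(1+\|\nabla\varphi\|_{L^\infty_3\mathcal A}\big).
$$

Since $\varepsilon$ is small, the first bound in (3.14) follows.

Finally, write $\nabla\varphi=(\nabla_h\varphi_0,0)+\Psi$ with $\Psi=(\nabla_h\psi,\partial_3\varphi)$. By (A.2) and (3.4), for $f\in\{u,b\}$,

$$
\|f\cdot\nabla\varphi\|_X\lesssim\|f\|_X\big(\varepsilon_0+\|\Psi\|_{L^\infty_3\mathcal A}\big)+\|f\|_{L^\infty_3\mathcal A}\|\Psi\|_X\lesssim\varepsilon^2\langle t\rangle^{-1/4}.\qquad∎
$$

## References

[1] H. Abidi, P. Zhang, On the global solution of a 3-D MHD system with initial data near equilibrium, *Comm. Pure Appl. Math.* 70 (2017).

[2] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

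[3] C. Bardos, C. Sulem, P.-L. Sulem, Longtime dynamics of a conductive fluid in the presence of a strong magnetic field, *Trans. Amer. Math. Soc.* 305 (1988).

[4] Y. Cai, B. Han, N. Zhao, On the energy method for the global solutions to the three dimensional incompressible non-resistive MHD near equilibrium, arXiv:2310.09732.

[5] Y. Cai, Z. Lei, Global well-posedness of the incompressible magnetohydrodynamics, *Arch. Ration. Mech. Anal.* 228 (2018).

[6] J.-Y. Chemin, B. Desjardins, I. Gallagher, E. Grenier, Fluids with anisotropic viscosity, *M2AN Math. Model. Numer. Anal.* 34 (2000).

[7] W. Deng, P. Zhang, Large time behavior of solutions to 3-D MHD system with initial data near equilibrium, *Arch. Ration. Mech. Anal.* 230 (2018).

[8] J. Gao, J. Wu, Z. Yao, X. Yin, Global uniform regularity for the 3D incompressible MHD equations with slip boundary condition near an equilibrium, arXiv preprint (2024).

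[9] Y. Guo, Y. Wang, Decay of dissipative equations and negative Sobolev spaces, *Comm. Partial Differential Equations* 37 (2012).

[10] L.-B. He, L. Xu, P. Yu, On global dynamics of three dimensional magnetohydrodynamics: nonlinear stability of Alfvén waves, *Ann. PDE* 4 (2018).

[11] F. Huang, Z. Xin, T. Yang, Contact discontinuity with general perturbations for gas motions, *Adv. Math.* 219 (2008).

[12] F. Lin, L. Xu, P. Zhang, Global small solutions of 2-D incompressible MHD system, *J. Differential Equations* 259 (2015).

[13] H. Lin, J. Wu, Y. Zhu, Global solutions to 3D incompressible MHD system with dissipation in only one direction, *SIAM J. Math. Anal.* 55 (2023).

[14] H. Lin, J. Wu, Y. Zhu, Stability and large-time behavior on 3D incompressible MHD equations with partial dissipation near a background magnetic field, *Arch. Ration. Mech. Anal.* 249 (2025), Paper No. 26.

[15] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

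[16] M. E. Schonbek, $L^2$ decay for weak solutions of the Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 88 (1985).

[17] Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, *Hokkaido Math. J.* 14 (1985).

[18] D. Wei, Z. Zhang, Global well-posedness of the MHD equations in a homogeneous magnetic field, *Anal. PDE* 10 (2017).

[19] J. Wu, Y. Zhu, Global solutions of 3D incompressible MHD system with mixed partial dissipation and magnetic diffusion near an equilibrium, *Adv. Math.* 377 (2021), 107466.

[20] L. Xu, P. Zhang, Global small solutions to three-dimensional incompressible magnetohydrodynamical system, *SIAM J. Math. Anal.* 47 (2015).
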